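\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\renewcommand{\bar}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\WAH}{\mathscr{M}_\textup{weak}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hP}{\breve{\mathcal{P}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Defn}[1]{{\boldmath\it\bfseries #1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionP}{Assumption P}
\numberwithin{equation}{section}

\title[A short proof of the Fredholm theorem]{A short proof of the Fredholm theorem on weakly asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

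\begin{document}

\begin{abstract}
We give a short proof of the Fredholm theorem of Allen, Isenberg, Lee, and Stavrov Allen for geometric elliptic operators on weakly asymptotically hyperbolic manifolds, for all the Sobolev and H\"older spaces and all the weights that it covers. A Liouville theorem on hyperbolic space yields, by compactness, a single local inequality, and the theorem follows by summing it. No Green kernel or parametrix is constructed. Apart from basic real and functional analysis, we use only interior elliptic regularity in Euclidean balls.
\end{abstract}

\maketitle

\section*{Introduction}

Fredholm theory on conformally compact manifolds has been developed by microlocal methods in \cite{MazzeoMelrose}, \cite{Mazzeo}, and by more classical ones in \cite{Andersson}, \cite{Biquard}, \cite{Lee}. For self-adjoint geometric systems, the sharp range of weights is given by Theorem C of Lee's monograph \cite{Lee}. Allen, Isenberg, Lee, and Stavrov Allen \cite{AILS} showed that the Fredholm property persists in this range for weakly asymptotically hyperbolic metrics, whose compactifications may be no better than Lipschitz. Other extensions appear in \cite{GicquaudSakovich} and \cite{ALM}.

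These extensions all rest on the argument of \cite[Chapters 4--6]{Lee}. There one estimates the Green kernel of the model operator on hyperbolic space using spherical symmetry, and proves that the model is an isomorphism on each weighted space. Copies of its inverse are then patched into a parametrix, whose errors are estimated in both the Sobolev and the H\"older scales. Finally, the parametrix is used to identify the kernel and cokernel.

The aim of this note is to prove the theorem of \cite{AILS} without any of these constructions, and without quoting results that depend on them. Besides its $L^2$ lower bound, we need only one fact about the model operator: it annihilates no nonzero section that is integrable against a certain explicit weight (Proposition \ref{Liouville}). Rescaling at the boundary turns this into an inequality
\[
U\le C\,\cK F+\eta\,\cK U
\]
near infinity, where the sequences $U$ and $F$ record the local sizes of $u$ and $\cP u$, the matrix $\cK$ is explicit and positive, and $\eta$ is as small as we please (Proposition \ref{LocalInequality}). This inequality mentions none of the weighted spaces, and $\cK$ is bounded on the sequence space underlying each of them. One geometric series therefore gives the a priori estimate in every space, together with the fact that a solution lies in whichever space its right side allows.

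Several of the ingredients are borrowed. Deriving estimates from a Liouville theorem by rescaling is a familiar device; see \cite{Simon}, and \cite{MazzeoPacard} for linear analysis of this kind on conformally compact manifolds. It is close in spirit to Favard's condition in the theory of limit operators \cite{Seidel}. In Lemma \ref{Decay} we improve decay one power at a time, on a space of solutions closed under differentiation along Killing fields. This idea comes from the asymptotic theory of matrix coefficients \cite[Chapter 4]{Wallach}, and a related iteration with the indicial operator appears in \cite[Appendix A]{AILS}. Lemma \ref{Schur} is Schur's test, which has a counterpart in \cite[Chapter 5]{Lee}, and the closing duality argument is standard. What we contribute is the local inequality and the resulting short route to the full theorem.

\section{Statement of results}
\label{Results}

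Throughout, $M$ is the interior of a smooth compact manifold $\bar M$ of dimension $n+1\ge2$ with nonempty boundary, and $\rho$ is a smooth defining function for $\partial M$. Fix an integer $l\ge2$ and $\beta\in[0,1)$. As in \cite{AILS}, a metric $g$ on $M$ is \Defn{weakly $C^{l,\beta}$ asymptotically hyperbolic}, written $g\in\WAH^{l,\beta;1}$, if $\bar g=\rho^2g$ extends to a continuous metric on $\bar M$ with $|d\rho|_{\bar g}=1$ on $\partial M$, and
\begin{equation}
\label{WAH}
\bar g\in C^{l,\beta}_2(M),\qquad \mathcal L_W\bar g\in C^{l-1,\beta}_2(M)
\end{equation}
for every smooth vector field $W$ on $\bar M$. The weighted spaces are recalled in \S\ref{Regularity}.

Let $\bbE$ be an $O(n+1)$-invariant space of tensors of a fixed type on $\bbR^{n+1}$, and let $E$ be the bundle of tensors on $M$ whose components in $g$-orthonormal frames lie in $\bbE$. Its \Defn{weight} $r$ is the covariant rank minus the contravariant rank. If $M$ is oriented we also allow $SO(n+1)$, and then use oriented charts and frames. Since $E$ need not be smooth, a \Defn{test section} means a compactly supported section of class $C^2$. (When $E$ is smooth, mollification shows that smooth test sections give the same conditions below.)

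\begin{assumptionP}
The operator $\cP=\cP[g]$ on sections of $E$ is linear, elliptic, and of second order, and has the following properties.
\begin{enumerate}
\item It is \Defn{geometric}: one formula gives $\cP[g]$ for all metrics and all charts. In this formula the coefficients of the derivatives of order $j$ are polynomials in $(\det g)^{\pm1/2}$ and in the components of $g$ and their derivatives up to order $2-j$.
\item It is formally self-adjoint, and for some compact $K\subset M$ and some $C$, all test sections supported in $M\smallsetminus K$ satisfy
\begin{equation}
\label{L2}
\|u\|_{L^2}\le C\|\cP u\|_{L^2}.
\end{equation}
\end{enumerate}
\end{assumptionP}

A number $s\in\mathbb C$ is a \Defn{characteristic exponent} if the indicial map
\[
I_s(\cP)\bar u=\rho^{-s}\cP(\rho^s\bar u)\big|_{\partial M}
\]
is singular at some point of $\partial M$. The \Defn{indicial radius} $R$ is the distance from the line $\Re s=n/2-r$ to the set of characteristic exponents. We write $N$ for the space of $L^2$ solutions of $\cP u=0$. The following theorem contains \cite[Theorem 1.6]{AILS}.

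\begin{theorem}
\label{Main}
Let $g\in\WAH^{l,\beta;1}$ and let $\cP$ satisfy Assumption P. Then $R>0$. Moreover, $\cP\colon X\to Y$ is Fredholm of index zero, with kernel $N$, in each of the following cases:
\begin{enumerate}
\item $X=H^{k,p}_\delta(M)$ and $Y=H^{k-2,p}_\delta(M)$, where $1<p<\infty$, $2\le k\le l$, and $|\delta+\frac np-\frac n2|<R$;
\item $X=C^{k,\alpha}_\delta(M)$ and $Y=C^{k-2,\alpha}_\delta(M)$, where $0<\alpha<1$, $2<k+\alpha\le l+\beta$, and $|\delta-\frac n2|<R$.
\end{enumerate}
The range consists of those $f\in Y$ with $\int_M\langle f,v\rangle\,dV_g=0$ for all $v\in N$.
\end{theorem}

We treat the two cases together by setting $p=\infty$ in the second, and we call $(p,\delta)$ \Defn{admissible} if $|\delta+\frac np-\frac n2|<R$. The positivity of $R$ is proved in \S\ref{Model}, and the rest of the theorem in \S\ref{Fredholm}.

\section{Regularity classes and rescaling}
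\label{Regularity}

Let $\bbH=\{(x,y)\in\bbR^n\times(0,\infty)\}$ carry the metric $\breve g=y^{-2}(|dx|^2+dy^2)$, and let $B_t$ be the geodesic ball of radius $t$ about $(0,1)$. The function spaces are defined by a countable family of M\"obius parametrizations $\Phi_i\colon B_2\to M$. All but finitely many have the form $\Phi_i(x,y)=(\theta_i+\rho_ix,\rho_iy)$ in one of finitely many smooth boundary charts $(\theta,\rho)$. The sets $\Phi_i(B_1)$ cover $M$, and the relatively compact sets $V_i=\Phi_i(B_2)$ are uniformly locally finite. Put $z_i=\Phi_i(0,1)$ and $\rho_i=\rho(z_i)$. We embed $\bar M$ smoothly in a Euclidean space, and use $|z-z'|$ and $\diam$ for Euclidean distance and diameter. Then, uniformly in $i$,
\begin{equation}
\label{Cells}
\rho\asymp\rho_i\ \text{ on }V_i,\qquad \diam V_i\le C\rho_i,\qquad \vol_g(V_i)\asymp1.
\end{equation}

For $1<p\le\infty$, let $\ell^p_\delta$ be the space of sequences $U=(U_i)$ for which the norm $\|U\|_{p,\delta}=\|(\rho_i^{-\delta}U_i)\|_{\ell^p}$ is finite. Write $Z^k=W^{k,p}$ in the Sobolev case and $Z^k=C^{k,\alpha}$ in the H\"older case. The norm of $u$ in $H^{k,p}_\delta(M)$ or $C^{k,\alpha}_\delta(M)$ is then the $\ell^p_\delta$ norm of the sequence $\|\Phi_i^*u\|_{Z^k(B_2)}$. Using $B_{3/2}$ instead of $B_2$ gives an equivalent norm, because the sets $\Phi_i(B_1)$ cover $M$ and the transition maps have uniformly bounded derivatives of each order. We abbreviate $H^{0,p}_\delta(M)=\rho^\delta L^p(M,dV_g)$ to $L^p_\delta$.

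In any chart we apply the Gram--Schmidt process to the coordinate frame, and so regard sections of $E$ as $\bbE$-valued functions. Then
\begin{equation}
\label{LocalForm}
\cP=a^{\mu\nu}\partial_\mu\partial_\nu+b^\mu\partial_\mu+c,
\end{equation}
where $a$, $b$, $c$ are universal smooth functions of $g$, of $(g,\partial g)$, and of $(g,\partial g,\partial^2g)$, respectively. The principal symbol is symmetric, and in orthonormal frames it is the same for every metric. The metrics $\Phi_i^*g$ are uniformly positive and, by \eqref{WAH}, bounded in $C^{l,\beta}(B_2)$. Hence the norms above may be computed from frame components, $\cP\colon X\to Y$ is bounded, and the following classical result applies in the charts $\Phi_i$ with a uniform constant.

\begin{proposition}[Interior regularity; see \cite{ADN} and {\cite[Chapter 6]{Morrey}}]
\label{Interior}
Let $L$ be an elliptic system of the form \eqref{LocalForm} on a ball $B\subset\bbR^{n+1}$, with symmetric principal symbol and with $a\in C^{l,\beta}$, $b\in C^{l-1,\beta}$, $c\in C^{l-2,\beta}$. Let $k$ and $p$ or $\alpha$ be as in Theorem \ref{Main}, let $1<q<\infty$, and let $B'\Subset B$ be a smaller ball. If $u\in L^q(B)$ and $Lu\in Z^{k-2}(B)$ in the sense of distributions, then $u\in Z^k(B')$ and
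\[
\|u\|_{Z^k(B')}\le C\big(\|Lu\|_{Z^{k-2}(B)}+\|u\|_{L^q(B)}\big).
\]
The constant depends on $L$ only through its ellipticity constant and the norms of its coefficients.
\end{proposition}

We recall why this much smoothness suffices when $u$ is only in $L^q$. After magnifying a small ball and cutting off, $L$ is a small perturbation, in the stated norms, of an operator $L_0=a_0^{\mu\nu}\partial_\mu\partial_\nu$ with constant coefficients. The operator $L_0-\sqrt{-1}$ on $\bbR^{n+1}$ is an isomorphism $W^{j,s}\to W^{j-2,s}$ for $0\le j\le l$ and $1<s<\infty$, and also $C^{k,\alpha}\to C^{k-2,\alpha}$. A single Neumann series thus inverts $L-\sqrt{-1}$ on any finite list of these spaces. One applies this to cutoffs of $u$, finitely many times, using Sobolev embedding.

For locally integrable sections, $\cP u=f$ means that $\int\langle u,\cP\psi\rangle\,dV_g=\int\langle f,\psi\rangle\,dV_g$ for all test sections $\psi$. By formal self-adjointness, this is the distributional equation in each chart.

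We now rescale at the boundary. Suppose $\zeta_m\in M$ converges to $\hat z\in\partial M$. Since $|d\rho|_{\bar g}=1$ at $\hat z$, there are smooth coordinates $(\theta,\rho)$ near $\hat z$ in which $\bar g_{\mu\nu}(\hat z)=\delta_{\mu\nu}$. For a small fixed $\varepsilon>0$ and large $m$, define
\[
\Psi_m(x,y)=\big(\theta(\zeta_m)+\rho(\zeta_m)x,\ \rho(\zeta_m)y\big),\qquad |x|,\,y<\varepsilon/\rho(\zeta_m).
\]
The domains of these maps exhaust $\bbH$. Set $\cP_m=\cP[\Psi_m^*g]$ and $\hP=\cP[\breve g]$. In frame components we have $(\cP u)\circ\Psi_m=\cP_m(u\circ\Psi_m)$.

\begin{lemma}
\label{Rescale}
The metrics $\Psi_m^*g$ are uniformly equivalent to $\breve g$ on their domains, and converge to $\breve g$ in $C^2_{\rm loc}(\bbH)$. The coefficients $a,b,c$ of $\cP_m$ converge to those of $\hP$ in $C^2_{\rm loc}$, $C^1_{\rm loc}$, $C^0_{\rm loc}$, respectively. The operator $\hP$ is formally self-adjoint, and
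\begin{equation}
\label{ModelL2}
\|u\|_{L^2(\bbH)}\le C\|\hP u\|_{L^2(\bbH)}\qquad\text{for all }u\in C^\infty_c(\bbH;\bbE).
\end{equation}
\end{lemma}

\begin{proof}
The components of $\Psi_m^*g$ are $y^{-2}\,\bar g_{\mu\nu}\circ\Psi_m$, and \eqref{WAH} bounds $|\partial\bar g_{\mu\nu}|+\rho|\partial^2\bar g_{\mu\nu}|$. This gives the assertions about the metrics, and hence those about the coefficients. If $u\in C_c^\infty(\bbH;\bbE)$, then for large $m$ the function $u\circ\Psi_m^{-1}$ is a test section supported outside $K$. So formal self-adjointness and \eqref{L2} pass to the limit.
\end{proof}

\section{Analysis of the model operator}
\label{Model}

Being geometric, $\hP$ commutes with orientation-preserving isometries of $\bbH$. The maps $(x,y)\mapsto(tx+x_0,ty)$, $t>0$, preserve the orthonormal frame $(y\partial_x,y\partial_y)$, and so act on components by composition. It follows that
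\begin{equation}
\label{ModelForm}
\hP=I(y\partial_y)+\sum_{\gamma\ne0,\ |\gamma|+j\le2}A_{\gamma j}\,y^{|\gamma|}\partial_x^\gamma(y\partial_y)^j,
\qquad I(s)=A_2s^2+A_1s+A_0,
\end{equation}
with constant matrix coefficients. By ellipticity $A_2$ is invertible.

\begin{lemma}
\label{Radius}
We have $R=\min\{|\Re s-n/2|:\det I(s)=0\}$, and $R>0$.
\end{lemma}

\begin{proof}
Let $\zeta_m\to\hat z$ as above, and let $\bar u$ have constant components $e\in\bbE\otimes\mathbb C$ in the $\bar g$-orthonormal Gram--Schmidt frame. In the $g$-orthonormal frame, $\rho^s\bar u$ has components $\rho^{s+r}e$. Thus the $\bar g$-frame components of $\rho^{-s}\cP(\rho^s\bar u)$ at $\zeta_m$ are $\cP_m(y^{s+r}e)(0,1)$, which tend to $I(s+r)e$. (Any other extension of $\bar u(\hat z)$ with $|\partial\bar u|+\rho|\partial^2\bar u|$ bounded gives the same limit.) So at every boundary point $I_s(\cP)$ is conjugate to $I(s+r)$, which proves the formula for $R$.

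Suppose that $I(s)e=0$ with $e\ne0$ and $\Re s=n/2$. Choose nonzero functions $\psi\in C_c^\infty(\bbR^n)$ and $\chi\in C_c^\infty((-2,-1))$, and set $u_T=\psi(x)\chi(T^{-1}\log y)\,y^se$. On its support $y\le e^{-T}$, so \eqref{ModelForm} gives $|\hP u_T|\le CT^{-1}y^{n/2}$. Since $dV_{\breve g}=y^{-n-1}dx\,dy$, we obtain $\|u_T\|_{L^2}^2\asymp T$ and $\|\hP u_T\|_{L^2}^2\le C/T$. For large $T$ this contradicts \eqref{ModelL2}.
\end{proof}

For the rest of this section we fix $\sigma$ with $n/2<\sigma<n/2+R$, and put
\[
w(x,y)=\Big(\frac{y}{1+|x|^2+y^2}\Big)^{\sigma}.
\]

\begin{lemma}
\label{Decay}
For each $\phi\in C_c^\infty(\bbH;\bbE)$ there is a smooth solution of $\hP v=\phi$ with $|v|+|\breve\nabla v|\le Cw$.
\end{lemma}

\begin{proof}
By \eqref{ModelL2} and the Riesz representation theorem, for each $\phi\in L^2$ there is a unique element $G\phi$ of the $L^2$ closure of $\hP(C_c^\infty)$ such that
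\[
(G\phi,\hP\psi)_{L^2}=(\phi,\psi)_{L^2}\qquad\text{for all }\psi\in C_c^\infty.
\]
The operator $G$ is bounded on $L^2$, and $\hP G\phi=\phi$. By uniqueness, $G$ commutes with orientation-preserving isometries, so these preserve the space $\mathcal V=G(C_c^\infty)\subset L^2$. Taking difference quotients along translations and dilations, we see that $\mathcal V$ is also preserved by the $\partial_{x^\mu}$ and by $D=x\cdot\partial_x+y\partial_y$. Since $y\partial_y=D-x\cdot\partial_x$, we conclude:
\begin{equation}
\label{Closed}
\parbox{0.8\textwidth}{if $v\in\mathcal V$, then each $\partial_x^\gamma(y\partial_y)^jv$ is a finite sum of elements of $\mathcal V$ multiplied by polynomials in $x$.}
\end{equation}

Let $Q=\{|x|\le1,\ 0<y\le1\}$, and let $S(\lambda)$ be the statement that every $v\in\mathcal V$ is $O(y^\lambda)$ on $Q$. By \eqref{Closed}, $S(\lambda)$ implies the same bound for all $\partial_x^\gamma(y\partial_y)^jv$. In the variables $x$ and $t=\log y$, \eqref{Closed} also shows that all derivatives of $y^{-n/2}v$ are square integrable for $dx\,dt$ on each set $\{|x|<L\}\times\bbR$. By Sobolev embedding, $v$ is smooth and $S(n/2)$ holds.

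We claim that if $n/2\le\lambda<\sigma$, then $S(\lambda)$ implies $S(\lambda')$ for $\lambda'=\min(\lambda+1,\sigma)$. Let $v\in\mathcal V$. Since $\hP v$ has compact support and every term of the sum in \eqref{ModelForm} carries a factor of $y$, we have $I(y\partial_y)v=O(y^{\lambda'})$ on $Q$. Thus $\mathbf v=(v,y\partial_yv)$ satisfies
\[
y\partial_y\mathbf v=\mathbf A\mathbf v+\mathbf f,\qquad \mathbf f=O(y^{\lambda'}),\qquad
\mathbf A=\begin{pmatrix}0&1\\-A_2^{-1}A_0&-A_2^{-1}A_1\end{pmatrix}.
\]
The eigenvalues of $\mathbf A$ are the roots of $\det I$. By Lemma \ref{Radius} we may split $\mathbf v=\mathbf v_++\mathbf v_-$, and likewise $\mathbf f$, along the generalized eigenspaces with $\Re s\ge n/2+R$ and with $\Re s\le n/2-R$. There are $s_+>\sigma$ and $s_-<n/2$ such that $\|t^{\mathbf A}\|\le Ct^{s_+}$ on the first subspace for $t\le1$, and $\|t^{\mathbf A}\|\le Ct^{s_-}$ on the second for $t\ge1$. Suppressing $x$, we have
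\[
\mathbf v_+(y)=y^{\mathbf A}\mathbf v_+(1)-\int_y^1\Big(\frac yt\Big)^{\mathbf A}\mathbf f_+(t)\,\frac{dt}t,
\qquad
\mathbf v_-(y)=\int_0^y\Big(\frac yt\Big)^{\mathbf A}\mathbf f_-(t)\,\frac{dt}t.
\]
The second formula has no boundary term because $(y/t)^{\mathbf A}\mathbf v_-(t)=O(t^{n/2-s_-})$ as $t\to0$. Since $s_-<\lambda'<s_+$, both expressions are $O(y^{\lambda'})$, uniformly for $|x|\le1$. This proves the claim.

After finitely many steps we reach $S(\sigma)$. As $w\asymp y^\sigma$ on $Q$, every $v\in\mathcal V$ satisfies $|v|+|\breve\nabla v|\le Cw$ on $Q$. Finally, the orientation-preserving isometry
\[
\iota(x,y)=\frac{(-x^1,x^2,\dots,x^n,y)}{|x|^2+y^2}
\]
preserves both $\mathcal V$ and $w$, and $Q\cup\iota(Q)=\bbH$. The bound therefore holds everywhere, and we take $v=G\phi$.
\end{proof}

\begin{proposition}[Liouville theorem]
\label{Liouville}
If $\int_{\bbH}w|u|\,dV_{\breve g}<\infty$ and $\hP u=0$ in the sense of distributions, then $u=0$.
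\end{proposition}

\begin{proof}
Let $\phi$ and $v$ be as in Lemma \ref{Decay}. Choose cutoff functions $\chi_T\in C_c^\infty(B_{T+1})$, equal to $1$ on $B_T$, with $|\chi_T|+|\breve\nabla\chi_T|+|\breve\nabla^2\chi_T|$ bounded independently of $T\ge1$. Then $|\hP(\chi_Tv)|\le Cw$, and $\hP(\chi_Tv)\to\phi$ pointwise. By dominated convergence,
\[
\int\langle u,\phi\rangle\,dV_{\breve g}=\lim_{T\to\infty}\int\langle u,\hP(\chi_Tv)\rangle\,dV_{\breve g}=0.\qedhere
\]
\end{proof}

\section{Weighted estimates}
\label{Estimates}

For $n/2<\sigma<n/2+R$, define a symmetric matrix $\cK$, acting on sequences, by
\[
(\cK U)_i=\sum_j\kappa_{ij}U_j,\qquad
\kappa_{ij}=\Big(\frac{\rho_i\rho_j}{(\rho_i+\rho_j+|z_i-z_j|)^2}\Big)^{\sigma}.
\]
The entry $\kappa_{ij}$ plays the role of the weight $w$, recentered at $z_i$.

\begin{lemma}
\label{Schur}
If $1<p\le\infty$ and $|\delta+\frac np-\frac n2|<\sigma-\frac n2$, then $\cK$ is bounded on $\ell^p_\delta$.
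\end{lemma}

\begin{proof}
We first show that
\begin{equation}
\label{RowSum}
\sum_j\kappa_{ij}\rho_j^\tau\le C\rho_i^\tau\qquad\text{whenever }n-\sigma<\tau<\sigma.
\end{equation}
Let $t\ge\rho_i$. The sets $V_j$ with $|z_j-z_i|\le t$ lie within distance $Ct$ of $z_i$, and $\rho\le Ct$ on them. Using \eqref{Cells}, bounded overlap, $dV_g=\rho^{-n-1}dV_{\bar g}$, and $\sigma+\tau>n$, we find
\[
\sum_{|z_j-z_i|\le t}\rho_j^{\sigma+\tau}\le Ct^n\int_0^{Ct}\rho^{\sigma+\tau-n-1}\,d\rho\le Ct^{\sigma+\tau}.
\]
The terms of \eqref{RowSum} with $2^m\rho_i\le\rho_i+|z_i-z_j|<2^{m+1}\rho_i$ therefore contribute at most $C\rho_i^\sigma(2^m\rho_i)^{\tau-\sigma}$. Summing over $m\ge0$ gives \eqref{RowSum}.

Now take $\tau=\delta+n/p$, so that \eqref{RowSum} holds for both $\tau$ and $n-\tau$. This settles the case $p=\infty$. If $p<\infty$, H\"older's inequality and \eqref{RowSum} give
\[
\rho_i^{-\delta p}|(\cK U)_i|^p
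\le\rho_i^{n-\tau p}\Big(\sum_j\kappa_{ij}\rho_j^\tau\Big)^{p-1}\sum_j\kappa_{ij}\rho_j^{\tau-\tau p}|U_j|^p
\le C\sum_j\kappa_{ij}\rho_i^{n-\tau}\rho_j^{\tau-\tau p}|U_j|^p.
\]
Sum over $i$ and apply \eqref{RowSum} with exponent $n-\tau$.
\end{proof}

The next proposition is the only place where the Liouville theorem is used.

\begin{proposition}
\label{LocalInequality}
Given $1<q<\infty$ and $\eta>0$, there are a constant $C$ and a finite set $J$ of indices with the following property. For every section $u\in W^{2,q}_{\rm loc}(M)$, the sequences $U_i=\|u\|_{L^q(V_i)}$ and $F_i=\|\cP u\|_{L^q(V_i)}$ satisfy
\[
U_i\le C(\cK F)_i+\eta(\cK U)_i\qquad\text{for all }i\notin J.
\]
\end{proposition}

\begin{proof}
If not, there are indices $i_m$ with $\rho_{i_m}\to0$ and sections $u_m$ whose sequences $U^m$, $F^m$ satisfy
\begin{equation}
\label{Contrary}
U^m_{i_m}=1,\qquad(\cK F^m)_{i_m}\le1/m,\qquad(\cK U^m)_{i_m}\le1/\eta.
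\end{equation}
Passing to a subsequence, we may assume that $\zeta_m=z_{i_m}$ converges to a boundary point. Let $\Psi_m$ be the corresponding rescalings, and set $\tilde u_m=u_m\circ\Psi_m$.

If $\Psi_m(x,y)\in V_j$, then \eqref{Cells} gives $\rho_j\asymp\rho_{i_m}y$ and $|z_{i_m}-z_j|\le C\rho_{i_m}(1+|x|+y)$, so that $w(x,y)\le C\kappa_{i_mj}$. Let $B\subset\bbH$ be any ball. For large $m$ it is covered by the sets $\Psi_m^{-1}(V_j)$. Summing over $j$, and using \eqref{Contrary} and the bound on $\vol_g(V_j)$, we obtain
\[
\|w\tilde u_m\|_{L^1(B)}+\|w\tilde u_m\|_{L^q(B)}\le C/\eta,\qquad\|w\,\cP_m\tilde u_m\|_{L^q(B)}\le C/m.
\]
Here the norms are taken with respect to $dV_{\breve g}$, and $C$ is independent of $B$ and $m$.

By Lemma \ref{Rescale} and Proposition \ref{Interior} (with $l=2$, $\beta=0$), the $\tilde u_m$ are bounded in $W^{2,q}_{\rm loc}(\bbH)$. A subsequence converges weakly in $W^{2,q}_{\rm loc}$ and strongly in $L^q_{\rm loc}$. The limit $\tilde u$ satisfies $\hP\tilde u=0$ and $\int w|\tilde u|\,dV_{\breve g}\le C/\eta$, so it vanishes by Proposition \ref{Liouville}. But by \eqref{Cells} the sets $\Psi_m^{-1}(V_{i_m})$ lie in a fixed compact subset of $\bbH$. Hence $U^m_{i_m}\to0$ along the subsequence, contradicting \eqref{Contrary}.
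\end{proof}

\begin{proposition}
\label{Transfer}
Let $X$, $Y$, $p$, $\delta$ be as in Theorem \ref{Main}. Let $(p_0,\delta_0)$ be any admissible pair with $1<p_0<\infty$, and set $q=\min(p,p_0)$. If $u\in L^{p_0}_{\delta_0}$ and $\cP u\in Y$, then $u\in X$ and
\begin{equation}
\label{APriori}
\|u\|_X\le C\big(\|\cP u\|_Y+\|u\|_{L^q(\Omega)}\big),
\end{equation}
where $C$ and the relatively compact set $\Omega\subset M$ do not depend on $u$.
\end{proposition}

\begin{proof}
Choose $\sigma$ so close to $n/2+R$ that Lemma \ref{Schur} applies to both $\ell^p_\delta$ and $\ell^{p_0}_{\delta_0}$. Then choose $\eta$ so that $\eta\cK$ has norm at most $1/2$ on both. Proposition \ref{Interior} shows that $u\in W^{2,q}_{\rm loc}$, so Proposition \ref{LocalInequality} gives, termwise,
\[
U\le H+\eta\cK U,\qquad\text{where }H=C\cK F+\mathbf 1_JU.
\]
Since $q\le p_0$ we have $U\in\ell^{p_0}_{\delta_0}$, and since $q\le p$ we have $\|F\|_{p,\delta}\le C\|\cP u\|_Y$. Thus $\|H\|_{p,\delta}$ is bounded by the right side of \eqref{APriori}, with $\Omega=\bigcup_{i\in J}V_i$. The entries of $\cK$ are positive, so we may iterate:
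\[
U\le\sum_{j=0}^{m-1}(\eta\cK)^jH+(\eta\cK)^mU.
\]
The last term tends to zero in $\ell^{p_0}_{\delta_0}$, and hence termwise. It follows that $\|U\|_{p,\delta}\le2\|H\|_{p,\delta}$. Finally, Proposition \ref{Interior} gives
\[
\|\Phi_i^*u\|_{Z^k(B_{3/2})}\le C\big(\|\Phi_i^*\cP u\|_{Z^{k-2}(B_2)}+U_i\big),
\]
and taking $\ell^p_\delta$ norms completes the proof.
\end{proof}

\section{Fredholm results}
\label{Fredholm}

\begin{proof}[Proof of Theorem \ref{Main}]
We saw in Lemma \ref{Radius} that $R>0$, so $(2,0)$ is admissible. Proposition \ref{Transfer} then shows that $N$ is contained in every space $X$ of the theorem. Applied with $X=H^{2,2}_0(M)$, it also shows that a solution of $\cP u=0$ in any admissible $L^{p_0}_{\delta_0}$ belongs to $N$. Hence
\begin{equation}
\label{Kernel}
N=\{u\in L^{p_0}_{\delta_0}:\cP u=0\}\qquad\text{for all admissible $(p_0,\delta_0)$ with $1<p_0<\infty$.}
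\end{equation}

Consider first $\cP\colon H^{2,p_0}_{\delta_0}(M)\to L^{p_0}_{\delta_0}$ for such a pair. The restriction map $H^{2,p_0}_{\delta_0}(M)\to L^{p_0}(\Omega)$ is compact by Rellich's theorem. So \eqref{APriori} implies that the kernel $N$ is finite-dimensional and the range is closed. Under the pairing $\int_M\langle\cdot,\cdot\rangle\,dV_g$, the dual of $L^{p_0}_{\delta_0}$ is $L^{p_0'}_{-\delta_0}$, where $1/p_0+1/p_0'=1$. The pair $(p_0',-\delta_0)$ is again admissible, since
\[
-\delta_0+\frac n{p_0'}-\frac n2=-\Big(\delta_0+\frac n{p_0}-\frac n2\Big).
\]
Test sections are dense in $H^{2,p_0}_{\delta_0}(M)$, so an element $v$ of the dual annihilates the range exactly when $\cP v=0$. By \eqref{Kernel}, this means that $v\in N$. Therefore
\begin{equation}
\label{Range}
\cP\big(H^{2,p_0}_{\delta_0}(M)\big)=\{f\in L^{p_0}_{\delta_0}:f\perp N\}.
\end{equation}

Now let $X$ and $Y$ be arbitrary. There is an admissible pair $(p_0,\delta_0)$ with continuous inclusions $X\subset H^{2,p_0}_{\delta_0}(M)$ and $Y\subset L^{p_0}_{\delta_0}$. In the Sobolev case take $(p,\delta)$ itself. In the H\"older case take $p_0=2$ and $-R<\delta_0<\delta-n/2$, and note that $\sum_i\rho_i^\tau\asymp\int_M\rho^\tau\,dV_g<\infty$ for $\tau>n$. By \eqref{Kernel}, the kernel of $\cP$ on $X$ is $N$. By \eqref{Range} and Proposition \ref{Transfer},
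\[
\cP(X)=Y\cap\cP\big(H^{2,p_0}_{\delta_0}(M)\big)=\{f\in Y:f\perp N\}.
\]
Pairing with a nonzero element of $N$ is a continuous functional on $Y$. It is nonzero, because $Y$ contains every section whose frame components are smooth and compactly supported in a chart. Thus $\cP(X)$ is closed and has codimension $\dim N$, and the index is zero.
\end{proof}

\begin{remark}
The second condition in \eqref{WAH} was used only for the $C^2_{\rm loc}$ convergence in Lemma \ref{Rescale}. When $l+\beta>2$, that convergence already follows from $\bar g\in C^0(\bar M)\cap C^{l,\beta}_2(M)$ by the Arzel\`a--Ascoli theorem. In that case Theorem \ref{Main} remains true without the condition on $\mathcal L_W\bar g$, with $R$ given by the formula in Lemma \ref{Radius}.
\end{remark}

\end{document}
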